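\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\mathrm{dist}_{\infty}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{Computing the asymptotic distortion\\ from the Mather invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

An orientation-preserving diffeomorphism $f$ of $[0,1]$ that fixes only the
endpoints acts on the interior as a translation, up to a change of coordinates.
What distinguishes such maps from each other in the smooth category is the
behaviour of this change of coordinates at the two ends. We write
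$\Diff_+^{r,\Delta}([0,1])$ for the set of these diffeomorphisms that are of
class $C^r$, and we allow $r=1+\mathrm{bv}$, which means that the derivative is
continuous and of bounded variation. Three conjugacy invariants are attached
to $f$:

\vspace{0.1cm}

\noindent - the logarithms of its multipliers, $\lambda:=\log Df(0)$ and
$\mu:=\log Df(1)$ (an endpoint is {\em parabolic} if the corresponding number
is zero, and {\em hyperbolic} otherwise);

\vspace{0.1cm}

\noindent - its {\em Mather invariant} $M_f$, a circle diffeomorphism defined up
to rotations on both sides, which compares the flows generating $f$ from the left
and from the right \cite{mather,yoccoz};

\vspace{0.1cm}

\noindent - its {\em asymptotic distortion} (or {\em asymptotic variation}),
introduced by Navas in \cite{navas}:
$$\dist(f):=\lim_{n\to\infty}\frac1n\,\var(\log Df^n).$$

Eynard-Bontemps and Navas discovered that these are closely related. Their main
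result, Theorems A and B of \cite{EN21}, reads as follows.

\begin{thmintro}[Eynard-Bontemps and Navas]\label{t:EN}
Let $f\in\Diff_+^{2,\Delta}([0,1])$. Then
\begin{equation}\label{e:fund}
\big|\dist(f)-\var(\log DM_f)\big|\le|\lambda|+|\mu|.
\end{equation}
Moreover, $\dist(f)=0$ exactly when $\lambda=\mu=0$ and $M_f$ is trivial.
\end{thmintro}

Several routes to this theorem are known. The first one in \cite{EN21} treats
the two halves of (\ref{e:fund}) separately, after expressing $\dist$ as an
infimum over conjugates and as a distance to $L^1$ coboundaries. The second one
localizes $\dist$ on a single fundamental interval by a count with five cases
\cite[Lemma 5.2]{EN21}, and then estimates the generating vector fields there.
The inequality was extended to class $C^{1+\mathrm{bv}}$ in
\cite[\S7.2]{EN-arc} and \cite[Appendix 2]{EN23}. More recently, it was
explained in \cite[\S2]{EN26} by splitting the cocycle $D\log Df$ into three
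cocycles, whose drifts are shown to be $\var(\log DM_f)$, $|\lambda|$ and $|\mu|$.

The purpose of this note is to show that it is easier to compute the limit
defining $\dist(f)$ than to bound it. In \S\ref{s:formula} we prove:

\begin{thmintro}\label{t:formula}
Let $f\in\Diff_+^{2,\Delta}([0,1])$, and let $M:\R\to\R$ be a lift of a
representative of $M_f$. Then
\begin{equation}\label{e:formula}
\dist(f)=\var\big(\log DM+\mu M-\lambda\,\id\,;[0,1]\big).
\end{equation}
\end{thmintro}

The proof consists of the chain rule and Ces\`aro's lemma. Its only outside
ingredient is the existence of the two $C^1$ vector fields through which $M_f$
is defined. It needs no other description of $\dist$, no auxiliary conjugacy or
cocycle, and no formula for the vector fields. Theorem \ref{t:EN} then follows
from the triangle inequality, as we see in \S\ref{s:ineq}. We also obtain there
the equality cases in (\ref{e:fund}). The strict inequality below was proved in
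\cite[Proposition 4.4]{EN21} when both endpoints are hyperbolic.

\begin{corintro}\label{c:equality}
If $f\in\Diff_+^{2,\Delta}([0,1])$ has at least one hyperbolic endpoint, then
$$-|\lambda|-|\mu|<\dist(f)-\var(\log DM_f)\le|\lambda|+|\mu|,$$
with equality on the right if and only if $M_f$ is trivial.
\end{corintro}

Finally, in \S\ref{s:bv} we check that Theorems \ref{t:EN} and \ref{t:formula}
hold in class $C^{1+\mathrm{bv}}$, at the cost of one more short lemma.

The closest earlier argument is the alternative proof of
\cite[Proposition 3.1]{EN21}, where one half of (\ref{e:fund}) is obtained by
averaging over many fundamental intervals and using the continuity of the
derivatives of the vector fields at the endpoints. We borrow this averaging. The
idea that only the orbits travelling from one end to the other contribute to
$\dist$ is also due to Eynard-Bontemps and Navas: it underlies the localization
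results of \cite[\S5]{EN21} and \cite[\S3]{EN26}. What we add is to keep the
contributions of the endpoints, with their signs, inside the variation. All
remaining errors are then $o(n)$, so a single computation gives an identity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the Mather invariant}\label{s:mather}

This section only recalls definitions. We write $T_s(t):=t+s$, and we denote by
$\var(u;I)$ the total variation of a function $u$ on an interval $I$. This is a
seminorm in $u$ that vanishes on constants. It is additive under subdivision of
$I$ and invariant under homeomorphic changes of variable.

\vspace{0.3cm}

\noindent{\bf{\em The two time coordinates.}} Let
$f\in\Diff_+^{2,\Delta}([0,1])$. We use the classical theorem of Szekeres and
Kopell \cite{szekeres,kopell} (see \cite[Chapter IV]{yoccoz}): {\em $f$ is the
time-$1$ map of a unique $C^1$ vector field $X$ on $[0,1)$, and of a unique $C^1$
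vector field $Y$ on $(0,1]$.} We regard $X$ and $Y$ as functions, and call their
flows $f_t$ and $f^t$. Neither field vanishes on $(0,1)$, and differentiating the
flows at the fixed endpoints gives
$$DX(0)=\lambda,\qquad DY(1)=\mu.$$

Choose $a\in(0,1)$, and put $\psi_X(t):=f_t(a)$ and $\psi_Y(t):=f^t(a)$. Since
$D\psi_X=X\circ\psi_X$ and $D\psi_Y=Y\circ\psi_Y$, these are $C^2$
diffeomorphisms from $\R$ onto $(0,1)$, and
\begin{equation}\label{e:psi}
D\log|D\psi_X|=DX\circ\psi_X,\qquad D\log|D\psi_Y|=DY\circ\psi_Y.
\end{equation}
Both conjugate $T_1$ to $f$. Thus
$$M:=\psi_Y^{-1}\circ\psi_X$$
is a $C^2$ diffeomorphism of $\R$ that commutes with $T_1$ and fixes the integers.
The Mather invariant $M_f$ is the induced diffeomorphism of $\R/\Z$, taken up to
rotations on both sides. It is {\em trivial} if $M$ is a translation, and
$\var(\log DM_f)$ stands for $\var(\log DM;[0,1])$.

\vspace{0.3cm}

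\noindent{\bf{\em Normalizations.}} The function $F:=\log DM+\mu M-\lambda\,\id$
in (\ref{e:formula}) satisfies $F\circ T_1=F+\mu-\lambda$, so it has the same
variation on all intervals of length $1$. Changing $M$ into
$T_\beta\circ M\circ T_\alpha$ changes $F$ into $F\circ T_\alpha$ plus a constant.
Changing $f$ into $f^{-1}$ changes $(\lambda,\mu,M(t))$ into
$(-\lambda,-\mu,-M(-t))$, hence $F(t)$ into $F(-t)$; it preserves $\dist$, because
$\log Df^{-n}=-\log Df^n\circ f^{-n}$. None of our statements is affected by these
operations. From now on we therefore use the lift $M$ above, and we assume that
$f(x)>x$ on $(0,1)$. Then $\psi_X$ and $\psi_Y$ are increasing, and
$\lambda\ge0\ge\mu$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An exact formula: a proof of Theorem \ref{t:formula}}\label{s:formula}

\begin{proof}[Proof of Theorem \ref{t:formula}]
Consider the three functions on the real line
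$$G:=\log D\psi_X,\qquad P_-:=\lambda\,\id,\qquad P_+:=\log DM+\mu M.$$
The chain rule applied to $\psi_X\circ T_n=f^n\circ\psi_X$ gives
$G\circ T_n-G=\log Df^n\circ\psi_X$. Hence
\begin{equation}\label{e:shift}
\var(G\circ T_n-G;\R)=\var(\log Df^n)<\infty.
\end{equation}
Applied to $\psi_X=\psi_Y\circ M$, it gives
\begin{equation}\label{e:right}
G-P_+=(\log D\psi_Y-\mu\,\id)\circ M.
\end{equation}
By (\ref{e:psi}), and since $DM$ is periodic and therefore bounded,
$$D(G-P_-)=DX\circ\psi_X-\lambda\xrightarrow[t\to-\infty]{}0,$$
$$D(G-P_+)=(DY\circ\psi_X-\mu)\cdot DM\xrightarrow[t\to+\infty]{}0.$$
So the hypotheses of the next lemma are met. By (\ref{e:shift}), its conclusion
is precisely (\ref{e:formula}).
\end{proof}

\begin{lem}\label{l:cesaro}
Let $G,P_-,P_+:\R\to\R$ have locally bounded variation. Suppose that:
\begin{enumerate}
\item[(i)] $\delta:=G\circ T_1-G$ has finite variation on $\R$;
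\item[(ii)] $P_-\circ T_1-P_-$ and $P_+\circ T_1-P_+$ are constant;
\item[(iii)] $\var(G-P_\pm;[k,k+1])$ tends to $0$ as the integer $k$ tends to
$\pm\infty$.
\end{enumerate}
Then
$$\lim_{n\to\infty}\frac1n\,\var(G\circ T_n-G;\R)=\var(P_+-P_-;[0,1]).$$
\end{lem}

\begin{proof}
Cut the line at $-n$ and $0$. Since
$G\circ T_n-G=\sum_{k=0}^{n-1}\delta\circ T_k$, the two half-lines contribute at
most
$$\sum_{k=1}^{n}\Big[\var\big(\delta;(-\infty,-k]\big)
+\var\big(\delta;[k-1,\infty)\big)\Big]$$
to the variation. By (i) the general term tends to $0$, so this sum is $o(n)$.

On $[-n,0]$, we use (ii) to write
$$G\circ T_n-G=(P_+-P_-)+(G-P_+)\circ T_n-(G-P_-)+\text{constant}.$$
By (ii) again, the variation of the first term on this interval is
$n\,\var(P_+-P_-;[0,1])$. The variations of the other terms add up to
$$\sum_{k=1}^{n}\Big[\var\big(G-P_+;[k-1,k]\big)
+\var\big(G-P_-;[-k,-k+1]\big)\Big],$$
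which is $o(n)$ by (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Back to the inequality: a proof of Theorem \ref{t:EN}}\label{s:ineq}

\begin{proof}[Proof of Theorem \ref{t:EN}]
Put $u:=\log DM$ and $w:=\lambda\,\id-\mu M$, and take all variations on $[0,1]$.
Theorem \ref{t:formula} says that $\dist(f)=\var(u-w)$. As $\lambda\ge0\ge\mu$,
the function $w$ is nondecreasing. Therefore
$$\big|\var(u-w)-\var(u)\big|\le\var(w)=w(1)-w(0)=|\lambda|+|\mu|,$$
which is (\ref{e:fund}).

Since $u(0)=u(1)$, we also have $\var(u-w)\ge w(1)-w(0)$. Thus $\dist(f)=0$ forces
$\lambda=\mu=0$. When $\lambda=\mu=0$ we have $\dist(f)=\var(u)$, which is zero if
and only if $DM$ is constant, that is, $M$ is a translation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:equality}]
Here $Dw=\lambda-\mu\,DM$ is everywhere positive. The two bounds in (\ref{e:fund})
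are the integrals over $[0,1]$ of the following inequalities between continuous
functions:
$$-Dw\le|Du-Dw|-|Du|\le Dw.$$
The left one is an equality exactly where $Du\ge Dw$. This cannot hold everywhere,
since $Du$ has zero mean. The right one is an equality exactly where $Du\le0$. For
the same reason, this holds everywhere if and only if $Du\equiv0$.
\end{proof}

\begin{rem}
The numbers $\lambda,\mu$ and the class $M_f$ are preserved by
orientation-preserving $C^1$ conjugacies \cite[Chapter V]{yoccoz}. By
(\ref{e:formula}), so is $\dist$ on $\Diff_+^{2,\Delta}([0,1])$. This is the main
case of \cite[Theorem D]{EN21}, obtained here regardless of the type of the
endpoints (compare \cite[Remark 7.1]{EN21}).
\end{rem}

\begin{rem}
Lemma \ref{l:cesaro} also gives the identity of \cite{EN26} alluded to in the
introduction, namely
$$\lim_{n\to\infty}\frac1n\,
\var\Big(\log\frac{x(1-x)\,Df^n(x)}{f^n(x)(1-f^n(x))}\Big)=\var(\log DM_f).$$
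In the coordinate $\psi_X$, the function on the left is $\hat G\circ T_n-\hat G$,
where $\hat G:=G-\log\psi_X-\log(1-\psi_X)$. Condition (i) holds for $\hat G$
because $f(x)/x$ and $(1-f(x))/(1-x)$ extend to positive $C^1$ functions on
$[0,1]$. Moreover,
$$D\hat G=\Big(DX-\frac Xx+\frac X{1-x}\Big)\circ\psi_X
\xrightarrow[t\to-\infty]{}0,$$
$$D(\hat G-\log DM)=\Big(DY-\frac Yx+\frac Y{1-x}\Big)\circ\psi_X\cdot DM
\xrightarrow[t\to+\infty]{}0.$$
So the lemma applies to $\hat G$ with $P_-=0$ and $P_+=\log DM$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On diffeomorphisms of class $C^{1+\mathrm{bv}}$}\label{s:bv}

For $f\in\Diff_+^{1+\mathrm{bv},\Delta}([0,1])$, the Mather invariant is defined
through the following extension of Szekeres' theorem (\cite[Appendix I]{EN-arc},
\cite[Appendix 1]{EN23}): {\em there are continuous vector fields $X$ on $[0,1)$
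and $Y$ on $(0,1]$, without zeros in $(0,1)$, generating flows $f_t$ and $f^t$ of
$C^1$ diffeomorphisms of these intervals, with $f_1=f^1=f$.} The maps
$\psi_X,\psi_Y,M$ of \S\ref{s:mather} are now $C^1$ diffeomorphisms, and we keep
the same normalizations.

We can no longer differentiate $X$ and $Y$. As a substitute, we use a version of
an estimate from \cite[\S2]{EN21}. We prove it by pushing points towards the fixed
endpoint, as in Kopell's lemma \cite{kopell}.

\begin{lem}\label{l:bv}
Let $H_X:=\log D\psi_X-\lambda\,\id$ and $H_Y:=\log D\psi_Y-\mu\,\id$. For every
$k\in\Z$,
\begin{align*}
\var(H_X;[k,k+1])&\le\var\big(\log Df;[0,f^k(a)]\big),\\
\var(H_Y;[k,k+1])&\le\var\big(\log Df;[f^k(a),1]\big).
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorems \ref{t:EN} and \ref{t:formula} in class
$C^{1+\mathrm{bv}}$ (assuming the lemma)]
Define $G$ and $P_\pm$ as in \S\ref{s:formula}. Relations (\ref{e:shift}) and
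(\ref{e:right}) still hold, so that $G-P_-=H_X$ and $G-P_+=H_Y\circ M$. Recall
that $M$ preserves each interval $[k,k+1]$. Lemma \ref{l:bv} thus shows that $G$
and $P_+$, and hence $\log DM$, have locally bounded variation. It also gives
condition (iii) of Lemma \ref{l:cesaro}, because $\log Df$ is continuous and of
bounded variation. Conditions (i) and (ii) hold as before, and (\ref{e:formula})
follows. The deduction of Theorem \ref{t:EN} in \S\ref{s:ineq} is unchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bv}]
The function $t\mapsto\log Df_t(0)$ is additive and monotone, so it equals
$\lambda t$. Differentiating $\psi_X\circ T_t=f_t\circ\psi_X$, we get, for each
fixed $t$,
$$H_X(s+t)-H_X(s)=\log Df_t(\psi_X(s))-\lambda t\xrightarrow[s\to-\infty]{}0.$$
Hence the increment of $H_X$ between any two points is the limit, as $m\to\infty$,
of the increment between the same points of
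$$H_X-H_X\circ T_{-m}=\sum_{j=1}^m\log Df\circ\psi_X\circ T_{-j}-m\lambda.$$
The variation of this function on $[k,k+1]$ is at most
$$\sum_{j=1}^m\var\big(\log Df;[f^{k-j}(a),f^{k-j+1}(a)]\big)
\le\var\big(\log Df;[0,f^k(a)]\big).$$
Letting $m\to\infty$ on each finite partition of $[k,k+1]$ proves the first
inequality. The second one is obtained in the same way from
$\log Df^t(1)=\mu t$ and
\[
H_Y-H_Y\circ T_m=m\mu-\sum_{j=0}^{m-1}\log Df\circ\psi_Y\circ T_j.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{footnotesize}
\begin{thebibliography}{9}

\bibitem{EN21} {\sc H. Eynard-Bontemps \& A. Navas.}
Mather invariant, distortion, and conjugates for diffeomorphisms of the interval.
{\em J. Funct. Anal.} {\bf 281} (2021); arXiv:1912.09305.

\bibitem{EN-arc} {\sc H. Eynard-Bontemps \& A. Navas.}
(Arc-)connectedness for the space of $\Z^d$-actions by $C^2$ diffeomorphisms on
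1-dimensional manifolds. arXiv:2103.06940.

\bibitem{EN23} {\sc H. Eynard-Bontemps \& A. Navas.}
The space of $C^{1+ac}$ actions of $\Z^d$ on a one-dimensional manifold is
path-connected (with an appendix in collaboration with T. Virot).
arXiv:2306.17731.

\bibitem{EN26} {\sc H. Eynard-Bontemps \& A. Navas.}
How (not) to prove (un)distortion for diffeomorphisms of one-manifolds.
arXiv:2607.04001.

\bibitem{kopell} {\sc N. Kopell.}
Commuting diffeomorphisms. In {\em Global Analysis}, Proc. Sympos. Pure Math. XIV,
Amer. Math. Soc. (1970), 165--184.

\bibitem{mather} {\sc J. Mather.}
Commutators of $C^r$ diffeomorphisms of the real line. Unpublished preprint.

\bibitem{navas} {\sc A. Navas.}
On conjugates and the asymptotic distortion of 1-dimensional $C^{1+bv}$
diffeomorphisms. arXiv:1811.06077.

\bibitem{szekeres} {\sc G. Szekeres.}
Regular iteration of real and complex functions.
{\em Acta Math.} {\bf 100} (1958), 203--258.

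\bibitem{yoccoz} {\sc J.-C. Yoccoz.}
Centralisateurs et conjugaison diff\'erentiable des diff\'eomorphismes du cercle.
{\em Ast\'erisque} {\bf 231} (1995), 89--242.

\end{thebibliography}
\end{footnotesize}

\end{document}
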